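\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\evt}{\mathcal{E}}
\newcommand{\srep}{S_{\mathrm{rep}}}
\newcommand{\snon}{S_{\mathrm{non}}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Short Proof of the Sharp Threshold for the Distributed Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Grunau and Rozho\v{n} [PODC'20] proved that under the criterion $p2^d<1$, the distributed Lov\'asz Local Lemma can be solved deterministically in $O(d^2+\log^* n)$ rounds, however many events share a variable. This confirmed a conjecture of Brandt, Maus and Uitto [PODC'19]. Their main theorem says that the so-called non-representable tuples form a convex set in every dimension. Its proof constructs a locally supporting hyperplane at each boundary point and then appeals to a local-to-global convexity theorem.

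We give a one-page proof of this theorem. Given a representable point on a segment, a single greedy pass selects an endpoint of the segment and writes down a representation of it. The only tool is the inequality $\prod(1+s_\ell)\ge 1+\sum s_\ell$ for numbers $s_\ell\ge-1$ of the same sign. We also include a complete derivation of the distributed algorithm.
\end{abstract}

\section{Introduction}

\subsection{Background}

Consider independent random variables $X_1,\dots,X_m$ and bad events $\evt_1,\dots,\evt_n$, each determined by some of the variables. Suppose that every event has probability at most $p$ and has a variable in common with at most $d$ other events. The Lov\'asz Local Lemma (LLL) \cite{EL75,Spe77} says that if $ep(d+1)\le 1$, then some assignment to the variables avoids all bad events. Moser and Tardos \cite{MT10} showed how to find such an assignment efficiently.

\paragraph{The Distributed LLL}
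The \emph{dependency graph} $G$ has a node $v$ for each event $\evt_v$, and two nodes are adjacent when their events have a variable in common. In the distributed LLL, $G$ is also the communication network. Every node must choose values for the variables of its event so that the event does not occur, and the choices for shared variables must be consistent.

\paragraph{The LLL criterion}
The number of rounds needed depends on how small $p$ is in terms of $d$. Under the criterion $p2^d\le1$, randomized algorithms need $\Omega(\log\log n)$ rounds \cite{BFH16} and deterministic ones need $\Omega(\log n)$ rounds \cite{CKP16}, even for constant $d$. Brandt, Maus and Uitto \cite{BMU19} discovered that the strict inequality $p2^d<1$ makes the problem much easier when each variable has \emph{rank} at most $3$, that is, affects at most three events. They conjectured that the bound on the rank is unnecessary, and Brandt, Grunau and Rozho\v{n} proved this.

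\begin{theorem}[\cite{BGR20}]\label{thm:lll}
Under the criterion $p2^d<1$, the distributed LLL has a deterministic $O(d^2+\log^* n)$-round algorithm in the LOCAL model.
\end{theorem}

For constant $d$, this matches the $\Omega(\log^* n)$ lower bound of \cite{CPS17}.

\subsection{Contributions and Techniques}

We give a short and elementary proof of the convexity theorem of \cite{BGR20} (Theorem~\ref{thm:main} below), and with it of Theorem~\ref{thm:lll}. No result of \cite{BMU19,BGR20} is assumed. Apart from basic probability, the only outside ingredient is a standard coloring algorithm, which serves to schedule the distributed computation.

\paragraph{Previous Techniques}
The algorithm of \cite{BMU19} fixes the variables one after another. Each edge of $G$ divides a unit of weight between its two endpoints, and the product of the weights held by a node bounds the conditional probability of its event. When a variable of rank $r$ is fixed, the weights inside the corresponding $r$-clique may be divided anew. A tuple of $r$ non-negative numbers is \emph{representable} if some division in the clique gives every node a product at least as large as its number. If the non-representable tuples form a convex set, then every variable has a value with which the process can continue.

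For $r=3$, convexity is verified in \cite{BMU19} from an explicit formula for the boundary of this set. The proof for general $r$ in \cite{BGR20}, the only one we know of, studies the effect of shifting weight along the edges. It shows that at a maximal representable tuple, the first-order effects of the shifts span exactly a hyperplane. It then expresses each direction in this hyperplane by shifts in which no node both gains and loses, and estimates the higher-order terms to conclude that the hyperplane is locally supporting. A topological analysis of the boundary and a local-to-global theorem from \cite{Val75} yield convexity of the interior of the set. Finally, an induction on $r$ handles the faces of the unit cube.

\paragraph{New Techniques}
We keep two ideas from \cite{BGR20}: shifting weight along edges, and choosing the shifts greedily so that no node both gains and loses (Definition~5.2 and Lemma~5.7 there). We apply them directly to a segment with endpoints $x,y$ and an arbitrary representable point on it. Two observations then make the remaining machinery unnecessary.
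\begin{enumerate}
\item \emph{The greedy process does not have to come out even.} It pairs the coordinates where $x$ is larger with those where $y$ is larger, until one of the two sides is exhausted. In \cite{BGR20}, maximality and the hyperplane ensure that both sides are exhausted together. But either outcome is good enough: if the first side is exhausted we can move to $x$, and if the second is, we can move to $y$.
\item \emph{The shifts do not have to be small.} If all weights of a node move in the same direction and stay non-negative, then their product is at least its linear approximation. This is the classical Weierstrass product inequality. It lets us reach the endpoint in one step.
\end{enumerate}
Thus the proof needs no maximal tuples, hyperplanes, error estimates or topology, and no induction on $r$. It also gives convexity in the whole non-negative orthant, not just in the unit cube.

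\subsection{Further Related Work}

Most work on the distributed LLL concerns polynomial criteria; see for instance \cite{CPS17,FG17,Dav23}. Recently, Flin, Ghaffari, Halld\'orsson, Maus and Nolin \cite{FGH26} obtained a randomized $\poly(\log\log n)$-round algorithm under the criterion $pd^{1000}<1$. Closer to our topic, Bernshteyn \cite{Ber21} used conditional probabilities to prove a continuous version of the LLL under the criterion $pr^k<1$, where $r$ bounds the rank and $k$ bounds the number of variables per event. That criterion neither implies nor is implied by $p2^d<1$.

\section{Preliminaries}

\subsection{Model}

We use the LOCAL model \cite{Lin92}. The nodes of $G$ have distinct $O(\log n)$-bit identifiers and know $n$, $d$ and $p$. Each node also knows its event, the variables of that event, and their distributions. In each synchronous round, a node exchanges messages with its neighbors. Message sizes and local computation are unrestricted, and only rounds are counted.

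\subsection{The Reduction}

We write $[r]=\{1,\dots,r\}$ and compare tuples coordinatewise. An empty product equals $1$. The following notions come from \cite{BMU19,BGR20}.

\begin{definition}[generator]
A \emph{generator} is a family $a=(a_{ij})_{i\ne j\in[r]}$ of non-negative reals with $a_{ij}+a_{ji}\le1$ for all $i\ne j$. The tuple $\pi(a)\in[0,1]^r$ that it generates is given by $\pi_i(a)=\prod_{j\ne i}a_{ij}$.
\end{definition}

\begin{definition}[representable tuples]
A tuple $x\in\R^r_{\ge0}$ is \emph{representable} if $x\le\pi(a)$ for some generator $a$. We write $\srep^{(r)}$ for the set of these tuples and put $\snon^{(r)}=[0,1]^r\setminus\srep^{(r)}$.
\end{definition}

In \cite{BGR20}, the definition asks for $x=\pi(a)$. For $r\ge2$ this gives the same set: for each $i$ with $x_i<\pi_i(a)$, multiply one of the entries $a_{ij}$ by $x_i/\pi_i(a)$.

The link to the LLL is the following reduction of Brandt, Maus and Uitto. For completeness, we prove it for all ranks in Section~\ref{sec:reduction}.

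\begin{lemma}\label{lem:reduction}
If $\R^r_{\ge0}\setminus\srep^{(r)}$ is convex for every $r\ge1$, then Theorem~\ref{thm:lll} holds.
\end{lemma}

It therefore suffices to prove the next theorem, whose second sentence is the main theorem of \cite{BGR20} (Theorem~2.4 there).

\begin{theorem}\label{thm:main}
The set $\R^r_{\ge0}\setminus\srep^{(r)}$ is convex for every $r\ge1$. In particular, its intersection $\snon^{(r)}$ with $[0,1]^r$ is convex.
\end{theorem}

\section{Proving that $\snon$ is convex}

\subsection{An example for $r=3$}

The generator with all entries $\frac12$ generates $(\frac14,\frac14,\frac14)$, which is the midpoint of $x=(\frac12,\frac18,\frac3{16})$ and $y=(0,\frac38,\frac5{16})$. To move towards $x$, node $1$ has to take weight from nodes $2$ and $3$. These nodes can spare $\frac14$ and $\frac18$, respectively, and this is too little: node $1$ only reaches $\frac34\cdot\frac58<x_1$.

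So we perform the same two shifts in the opposite direction. What nodes $2$ and $3$ could spare for $x$ is exactly what they need for $y$, and node $1$ can afford to give it. The new generator yields $(\frac3{32},\frac38,\frac5{16})\ge y$. The proof below shows that one of the two directions always works.

\subsection{Proof}

\begin{lemma}[Weierstrass product inequality]\label{lem:product}
If $s_1,\dots,s_h\ge-1$ are all non-negative or all non-positive, then $\prod_{\ell}(1+s_\ell)\ge1+\sum_\ell s_\ell$.
\end{lemma}

\begin{proof}
The case $h=0$ is trivial. For $h\ge1$, let $S=s_1+\dots+s_{h-1}$. By induction and $1+s_h\ge0$, the product is at least $(1+S)(1+s_h)$. This is at least $1+S+s_h$, because $Ss_h\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x,y\in\R^r_{\ge0}$, let $\alpha,\beta>0$ with $\alpha+\beta=1$, and suppose that
\[
\beta x+\alpha y\le z:=\pi(a)
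\]
for some generator $a$. We must show that $x$ or $y$ is representable. Put
\[
I=\{i\in[r]: x_i>y_i\},\qquad J=\{j\in[r]: x_j<y_j\}.
\]
For $k\in I\cup J$, one of $x_k,y_k$ is positive. Hence $z_k>0$, and so $a_{k\ell}>0$ for all $\ell\ne k$.

\medskip\noindent\emph{Choosing the endpoint.}
We choose numbers $t_{ij}\ge0$ for $(i,j)\in I\times J$, subject to one constraint for each index in $I\cup J$:
\begin{equation}\label{eq:constraints}
\begin{aligned}
z_i\sum_{j\in J}\frac{t_{ij}}{a_{ij}}&\le x_i-y_i &&\text{for } i\in I,\\
z_j\sum_{i\in I}\frac{t_{ij}}{a_{ji}}&\le y_j-x_j &&\text{for } j\in J.
\end{aligned}
\end{equation}
Start with all $t_{ij}=0$. Go through the pairs $(i,j)$ once, and raise each $t_{ij}$ as far as \eqref{eq:constraints} allows. Afterwards, for every pair $(i,j)$, the constraint of $i$ or the constraint of $j$ is tight. Hence all constraints of $I$ are tight, or all constraints of $J$ are tight. (This holds vacuously if $I$ or $J$ is empty.) The setting is symmetric under exchanging $(x,\alpha,I)$ with $(y,\beta,J)$, so we may assume that all constraints of $I$ are tight. We show that $x$ is then representable.

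\medskip\noindent\emph{Generating the endpoint.}
For $(i,j)\in I\times J$, let
\[
s_{ij}=\frac{\alpha t_{ij}}{a_{ij}},\qquad s_{ji}=-\frac{\alpha t_{ij}}{a_{ji}},
\]
and let all other $s_{k\ell}$ be $0$. Define $b_{k\ell}=a_{k\ell}(1+s_{k\ell})$. In other words, we shift the weight $\alpha t_{ij}$ from $a_{ji}$ to $a_{ij}$, so $b_{k\ell}+b_{\ell k}=a_{k\ell}+a_{\ell k}\le1$ for all $k\ne\ell$.

For every $k\in[r]$ we have $z_k\sum_{\ell\ne k}s_{k\ell}\ge\alpha(x_k-y_k)$. Indeed, for $k\in I$ this is the tightness of \eqref{eq:constraints}, for $k\in J$ it is \eqref{eq:constraints} multiplied by $-\alpha$, and for all other $k$ both sides are $0$. Adding $z_k\ge\beta x_k+\alpha y_k$ gives
\begin{equation}\label{eq:linear}
z_k\Bigl(1+\sum_{\ell\ne k}s_{k\ell}\Bigr)\ge x_k.
\end{equation}
If $k\notin J$, then all $s_{k\ell}$ are non-negative. If $k\in J$, then they are all non-positive, and their sum is at least $-1$ by \eqref{eq:linear}, as $z_k>0$ and $x_k\ge0$. In both cases every $s_{k\ell}$ is at least $-1$. Thus all entries of $b$ are non-negative, and $b$ is a generator. By Lemma~\ref{lem:product} and \eqref{eq:linear},
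\[
\pi_k(b)=z_k\prod_{\ell\ne k}(1+s_{k\ell})\ge z_k\Bigl(1+\sum_{\ell\ne k}s_{k\ell}\Bigr)\ge x_k
\]
for every $k\in[r]$. Hence $x$ is representable.
\end{proof}

\section{Proof of the reduction}\label{sec:reduction}

This section proves Lemma~\ref{lem:reduction}, so we assume throughout that the sets $\R^r_{\ge0}\setminus\srep^{(r)}$ are convex. The argument is that of \cite{BMU19}, except that we write the slack in the criterion additively, which keeps all weights positive.

\subsection{Fixing one variable}

For a partial assignment $\sigma$, let $q_v(\sigma)$ be the probability of $\evt_v$ when the variables fixed by $\sigma$ take their given values and the others are drawn independently from their distributions. Let $\delta=2^{-d}-p>0$. We maintain a weight $\varphi_{vu}\ge0$ for each ordered pair of adjacent nodes $v\sim u$. We say that $(\sigma,\varphi)$ has \emph{Property $P^*$} if
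\begin{enumerate}
\item $\varphi_{vu}+\varphi_{uv}\le1$ for every edge $\{u,v\}$, and
\item $q_v(\sigma)+\delta\le\prod_{u\sim v}\varphi_{vu}$ for every node $v$.
\end{enumerate}
The second condition forces all weights to be positive.

\begin{lemma}\label{lem:fix}
Suppose that $(\sigma,\varphi)$ has Property $P^*$. Let $X$ be an unfixed variable, and let $K\ne\emptyset$ be the set of nodes whose events depend on $X$. Then we can fix $X$ and change the weights $\varphi_{vu}$ with $u,v\in K$ so that Property $P^*$ still holds.
\end{lemma}

\begin{proof}
The set $K$ is a clique of $G$, and we identify it with $[r]$. For $v\in K$ and a value $\xi$ of $X$, put
\[
c_v=\prod_{u\sim v,\ u\notin K}\varphi_{vu}>0,\qquad
Z_v(\xi)=\frac{q_v(\sigma,X=\xi)+\delta}{c_v}.
\]
By independence and Property $P^*$,
\[
\E[Z_v(X)]=\frac{q_v(\sigma)+\delta}{c_v}\le\prod_{u\in K\setminus\{v\}}\varphi_{vu}.
\]
The weights inside $K$ form a generator, so the mean of the random tuple $Z(X)$ is representable. If every $Z(\xi)$ belonged to the convex set $\R^r_{\ge0}\setminus\srep^{(r)}$, then so would the mean.\footnote{For variables with finite range, this is the definition of convexity. In general, it is the standard fact that a bounded random vector $Z$ lying almost surely in a convex set $C\subseteq\R^r$ has $\E Z\in C$. (Otherwise some hyperplane $H$ through $\E Z$ has $C$ on one side. Then $Z\in C\cap H$ almost surely, and induction on the dimension gives a contradiction.)} Hence $Z(\xi)\le\pi(b)$ for some value $\xi$ and some generator $b$.

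Fix $X=\xi$ and replace the weights inside $K$ by $b$. The first condition of $P^*$ holds because $b$ is a generator. For $v\in K$, the second condition is the inequality $Z_v(\xi)\le\pi_v(b)$ multiplied by $c_v$. For $v\notin K$, neither side of it has changed.
\end{proof}

\subsection{The distributed algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
A graph of maximum degree at most $\Delta$ can be properly colored with $\Delta+1$ colors in $O(\Delta+\log^* n)$ deterministic rounds \cite{BEK14}. We apply this to the graph $G^2$, which joins nodes at distance at most $2$ in $G$ and has maximum degree at most $d^2$. In $O(d^2+\log^* n)$ rounds of $G$, we obtain a coloring with $d^2+1$ colors in which nodes of the same color have disjoint closed neighborhoods.

Each node $v$ stores the values of its fixed variables and the weights $\varphi_{vu}$. Initially no variable is fixed and all weights are $\frac12$. Property $P^*$ holds, since $p+\delta=2^{-d}\le2^{-\deg(v)}$.

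We process the colors in order. When its color comes up, a node $w$ collects the input and the stored data of its neighbors, applies Lemma~\ref{lem:fix} to each of its unfixed variables in turn, and sends the updates back. This takes two rounds. Each set $K$ that arises lies in the closed neighborhood of $w$, so $w$ reads and writes only data stored in that neighborhood. Nodes of the same color therefore do not interfere. Their parallel execution has the same result as a sequential one, and Property $P^*$ is preserved.

After $2(d^2+1)$ rounds, all variables of all events are fixed, so $q_v(\sigma)\in\{0,1\}$ for every $v$. All weights are at most $1$, so Property $P^*$ gives $q_v(\sigma)\le1-\delta<1$. Hence no bad event occurs.
\end{proof}

Together, Theorem~\ref{thm:main} and Lemma~\ref{lem:reduction} prove Theorem~\ref{thm:lll}.

\end{document}
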